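\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Topological Line Arrangements with divisible multiplicities and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\maketitle

\footnotetext{{\itshape Mathematics Subject Classification (2020)}: 57K40, 14N20, 52C35.}
\footnotetext{Keywords: line arrangement, locally flat sphere, branched cover, $G$-signature theorem, configuration.}

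\begin{abstract}
We consider arrangements of $d$ locally flat topological lines in the complex projective plane, not all through one point. Let $t_m$ be the number of points of multiplicity $m$. We show that if all multiplicities are divisible by an integer $q\ge2$, then $q$ is $2$ or $3$ and $6t_q\ge d+\sum_{m\ge5}(m-4)t_m$. So Hirzebruch's theorem on the existence of a double or triple point holds for these arrangements, which answers a question of Aceto and Golla in the divisible case. The same method shows that a topologically realisable $(n_k)$-configuration has $n\ge k^2-1$, and that no $(15_4)$-configuration is topologically realisable. Both statements were known only for smooth realisations. Finally, an arrangement as above in which every point has multiplicity $m$ exists exactly when $m=2$ or $m=3$.
\end{abstract}

\section{Introduction}

A \emph{topological line arrangement} is a finite set $\mA=\{L_1,\dots,L_d\}$ of oriented, locally flat $2$-spheres in $\CP$, called \emph{lines}, with the following properties. Each $L_i$ is homologous to a complex line, and any two of them meet in exactly one point. Near each intersection point there is an oriented topological chart in which the spheres through that point are complex lines through the origin of $\CC^2$. The arrangement is \emph{smooth} if the spheres and the charts are smooth, and it is a \emph{pencil} if all its lines have a common point. These objects were introduced by Ruberman and Starkston \cite{RS}, in order to see which restrictions on complex line arrangements are topological in nature. For recent work we refer to \cite{AG,AMP,GP}.

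The \emph{multiplicity} of an intersection point is the number of lines through it. Set
\[
t_m:=\#\{\text{points of multiplicity } m\}.
\]
For $d$ complex lines with $t_d=t_{d-1}=0$, Hirzebruch \cite{Hir} deduced from the Bogomolov--Miyaoka--Yau inequality that
\[
t_2+t_3\ \ge\ d+\sum_{m\ge5}(m-4)t_m .
\]
In particular there is a double or a triple point. Aceto and Golla \cite[Section~1]{AG} ask whether this conclusion holds for topological arrangements. They study the case in which $d$ and all the multiplicities are divisible by a prime power $q$, and obtain
\[
\sum_m\Bigl(m-\frac{6q}{q+1}\Bigr)t_m\le d
\]
(\cite[Theorem~3.1]{AG}). Apart from pencils, this rules out $q\ge7$, and for $q=2$ it gives $t_2+t_4>0$. It still allows arrangements having only quadruple points or only quintuple points, and it does not apply when $q\nmid d$. Our main result answers their question whenever the multiplicities have a common divisor, with no condition on $d$.

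\begin{thm}\label{thm:main}
Let $\mA$ be a topological line arrangement of $d$ lines which is not a pencil. Assume that all its multiplicities are divisible by an integer $q\ge2$. Then $q\in\{2,3\}$ and
\[
6\,t_q\ \ge\ d+\sum_{m\ge5}(m-4)t_m .
\]
In particular, $\mA$ has a double point or a triple point.
\end{thm}

\begin{rem}
Both values of $q$ occur. The Hesse arrangement has $d=12$, $t_2=12$, $t_4=9$, and the dual Hesse arrangement has $d=9$, $t_3=12$. We do not claim that the factor $6$ is optimal. The question of Aceto and Golla remains open when the multiplicities have no common divisor.
\end{rem}

To prove the theorem, we give the lines weights in $\frac1\ell\ZZ$, for a prime $\ell$, and compute the signature of the corresponding eigenspace in the cohomology of a Kummer cover. The first Betti number of this eigenspace is bounded by means of a linear code over $\FF_\ell$. The outcome is an inequality valid for arbitrary multiplicities and weights (Proposition~\ref{prop:key}). Branched covers have been used to obstruct surfaces in $4$-manifolds since \cite{Rok,HS,Gil}, and they were applied to arrangements in \cite{RS,AG}. The gain over \cite{AG} comes from the code, and from allowing unequal weights and ramification along the exceptional spheres.

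Our second result concerns configurations. A topological realisation of an \emph{$(n_k)$-configuration} is a topological line arrangement of $n$ lines with $n$ marked points of multiplicity $k$, such that each line contains $k$ marked points. Ruberman and Starkston \cite{RS} showed that the projective planes over finite fields and the $(14_4)$-configuration have no topological realisation. Aceto and Golla \cite[Theorem~1.3]{AG} proved that $n\ge k^2-5$ in general. For smooth realisations, Aceto, McCoy and Park \cite{AMP} used Donaldson's diagonalisation theorem to obtain a stronger obstruction, which gives $n\ge k^2-1$ and excludes the $(15_4)$-configurations. It is asked in \cite{AG} whether the gap between the two categories can be exhibited by an example. There is no such example among the cases just listed.

\begin{thm}\label{thm:config}
Let $k\ge3$, and assume that an $(n_k)$-configuration has a topological realisation.
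\begin{enumerate}[\upshape (a)]
\item We have $n\ge k^2-1$.
\item If $k=4$, then $n\ge16$.
\end{enumerate}
\end{thm}

\begin{rem}
For $k=3$ the bound in (a) is attained by the M\"obius--Kantor configuration. There is a $(17_4)$-configuration of real pseudolines \cite{BGS}, and pseudoline arrangements extend to symplectic ones \cite{RS}. So for $k=4$ the least possible $n$ is $16$ or $17$.
\end{rem}

Lastly, we consider arrangements whose points all have the same multiplicity $m$. Their combinatorial types are the Steiner systems $S(2,m,d)$. The values $m>7$ are excluded in \cite[Section~5]{AG}, where the argument for odd $m$ uses Furuta's theorem and hence smoothness. Theorem~\ref{thm:main} determines the possible values of $m$ completely.

\begin{thm}\label{thm:steiner}
Let $m\ge2$. There is a topological line arrangement, not a pencil, all of whose points have multiplicity $m$ if and only if $m\le3$.
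\end{thm}

In Section~2 we set up the notation and state the $G$-signature theorem. The weighted inequality and Theorem~\ref{thm:main} are established in Section~3. Theorem~\ref{thm:config} is proved in Section~4 and Theorem~\ref{thm:steiner} in Section~5.

\section{Preliminaries and notation}

Let $\mA=\{L_1,\dots,L_d\}$ be a topological line arrangement which is not a pencil. By a \emph{point} we always mean an intersection point. We write $m_p$ for the multiplicity of a point $p$, and $i\in p$ if $L_i$ passes through $p$. Let $N$ be the number of points and $r_L$ the number of points on a line $L$. Then $r_L\ge2$ and
\begin{equation}\label{eq:line}
\sum_{p\in L}(m_p-1)=d-1 .
\end{equation}

Using the given charts, blow up all the points. We get a closed oriented topological $4$-manifold $Y$ with
\[
e(Y)=3+N,\qquad \sigma(Y)=1-N .
\]
Let $D\subset Y$ be the union of the strict transforms $\tilde L_i$ and the exceptional spheres $E_p$. We have $\tilde L_i^2=1-r_{L_i}$ and $E_p^2=-1$. The spheres $\tilde L_i$ and $E_p$ meet in one positive transverse point if $i\in p$, and $D$ has no other crossings. Put $U:=Y\setminus D$. Then
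\begin{equation}\label{eq:eU}
e(U)=3-2d+\sum_p(m_p-1).
\end{equation}
By duality, $H_1(U,\ZZ)$ is the cokernel of $H^2(\CP,\ZZ)\to H^2(\bigcup L_i,\ZZ)$. So it is generated by the meridians $g_i$ of the lines, with the single relation $\sum_i g_i=0$. The meridian of $E_p$ is $g_p=\sum_{i\in p}g_i$.

Let $\ell$ be a prime. A \emph{weighting of level $\ell$} is a choice of numbers $\alpha_i=a_i/\ell$, with $a_i\in\{1,\dots,\ell-1\}$, such that $s:=\sum_i\alpha_i$ is an integer. Given a weighting, we put
\[
v_i:=\alpha_i(1-\alpha_i),\qquad a_p:=\sum_{i\in p}a_i,\qquad \alpha_p:=a_p/\ell=j_p+f_p,
\]
where $j_p\in\ZZ$ and $0\le f_p<1$. The point $p$ is \emph{resonant} if $f_p=0$. Expand $s(d-s)=\sum_{i,i'}\alpha_i(1-\alpha_{i'})$. Since two distinct lines pass through exactly one common point, we get
\begin{equation}\label{eq:pairs}
s(d-s)=\sum_i v_i+\sum_p\Bigl(\alpha_p(m_p-\alpha_p)-\sum_{i\in p}v_i\Bigr).
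\end{equation}

We need the $G$-signature theorem \cite{AS} in its topological form \cite[Theorem~14B.2]{Wall}; see also \cite{Gor}. Let $g$ be an orientation preserving homeomorphism of prime order of a closed oriented topological $4$-manifold $X$. Assume that each component of the fixed set has an invariant vector bundle neighbourhood on which $g$ acts linearly. Suppose that these components are isolated points $x$ with rotation angles $\theta_x,\theta'_x$, and oriented surfaces $F$ with normal rotation angle $\theta_F$. Then
\begin{equation}\label{eq:Gsign}
\Sign(g,X)=\sum_F F^2\csc^2\frac{\theta_F}{2}-\sum_x\cot\frac{\theta_x}{2}\cot\frac{\theta'_x}{2}.
\end{equation}
We also use two classical sums. For $\zeta=e^{2\pi\sqrt{-1}/\ell}$ and $0<a<\ell$,
\begin{equation}\label{eq:trig}
\sum_{u=1}^{\ell-1}(\zeta^{-au}-1)\csc^2\frac{\pi u}{\ell}=-2a(\ell-a),\qquad
\sum_{u=1}^{\ell-1}\zeta^{-au}\cot\frac{\pi u}{\ell}=-\sqrt{-1}\,(\ell-2a).
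\end{equation}
For $a=0$ both sums are zero.

\section{Proof of Theorem~\ref{thm:main}}

In the first two subsections, $\mA$ is any topological line arrangement which is not a pencil, and a weighting of level $\ell$ is fixed.

\subsection{The Kummer cover}

Following Hirzebruch \cite{Hir}, consider the unramified cover of $U$ with group $G:=H_1(U,\FF_\ell)$. If $i\in p$, then $g_i$ and $g_p$ are linearly independent in $G$, because $2\le m_p\le d-1$. Hence the cover extends to a branched $G$-cover
\[
\pi\colon X\longrightarrow Y
\]
with local model $(z,w)\mapsto(z^\ell,w)$ over the smooth points of $D$, and $(z,w)\mapsto(z^\ell,w^\ell)$ over its crossings. So $X$ is a closed connected oriented topological $4$-manifold.

Formula \eqref{eq:Gsign} applies to each nontrivial $g\in G$. Indeed, near a fixed surface $F$ the quotient $X/\langle g\rangle$ is a manifold in which $F$ is locally flat. So $F$ has a normal bundle there by \cite[Section~9.3]{FQ}, and its preimage in $X$ is a neighbourhood of the required kind.

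The weighting defines a nontrivial character $\chi$ of $G$ by $\chi(g_i)=\zeta^{a_i}$. Let $b_\nu^\chi$ be the dimension of the $\chi$-eigenspace of $H^\nu(X,\CC)$. For a point $p$, define
\[
w_p:=\begin{cases}
j_p(m_p-j_p)-1&\text{if $p$ is resonant},\\
j_p(m_p-1-j_p)&\text{otherwise}.
\end{cases}
\]
Since $0<\alpha_p<m_p$, we have $w_p\ge0$.

\begin{lem}\label{lem:sign}
We have $\sum_p w_p\le(s-1)(d-s-1)+b_1^\chi$.
\end{lem}

\begin{proof}
Put $e_\chi:=\sum_\nu(-1)^\nu b_\nu^\chi$, and let $\sigma_\chi$ be the signature of the hermitian intersection form on the $\chi$-eigenspace of $H^2(X,\CC)$. We have $b_0^\chi=b_4^\chi=0$, and $b_3^\chi=b_1^\chi$ by Poincar\'e duality. Therefore
\begin{equation}\label{eq:basic}
\sigma_\chi\le b_2^\chi=e_\chi+2b_1^\chi .
\end{equation}

We first compute $e_\chi$. The $\chi$-eigensheaf of $\pi_*\CC$ is a local system of rank one on $U$, and also on $E_p\setminus\bigcup_i\tilde L_i$ for each resonant $p$. All its other stalks vanish. The punctured sphere $E_p\setminus\bigcup_i\tilde L_i$ has Euler number $2-m_p$. By \eqref{eq:eU},
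\begin{equation}\label{eq:echi}
e_\chi=3-2d+\sum_p e_p,\qquad
e_p:=\begin{cases}1&\text{if $p$ is resonant},\\ m_p-1&\text{otherwise}.\end{cases}
\end{equation}

Next we compute $\sigma_\chi$. The invariant part of $H^2(X,\CC)$ has signature $\sigma(Y)$, so
\[
\sigma_\chi-\sigma(Y)=\frac1{|G|}\sum_{g\ne0}\bigl(\overline{\chi(g)}-1\bigr)\Sign(g,X).
\]
We insert \eqref{eq:Gsign}, and group the fixed components according to their images in $Y$.

Let $C$ be a component of $D$ with meridian $g_C$, and write $\chi(g_C)=\zeta^a$ with $0\le a<\ell$. The surface $\pi^{-1}(C)$ has self-intersection $|G|\,C^2/\ell^2$. For $0<u<\ell$ it is fixed by $ug_C$, with rotation angle $2\pi u/\ell$. By \eqref{eq:trig}, its total contribution is
\[
-2\,\frac a\ell\Bigl(1-\frac a\ell\Bigr)C^2 .
\]
Over a crossing $\tilde L_i\cap E_p$ there are $|G|/\ell^2$ points. For $0<u,u'<\ell$ they are isolated fixed points of $ug_i+u'g_p$, with rotation angles $2\pi u/\ell$ and $2\pi u'/\ell$. By \eqref{eq:trig}, their total contribution is $0$ if $p$ is resonant, and $(1-2\alpha_i)(1-2f_p)$ otherwise. It follows that
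\[
\sigma_\chi=1-N-2\sum_i v_i(1-r_{L_i})+\sum_{f_p\ne0}\bigl(2f_p(1-f_p)+(1-2f_p)(m_p-2\alpha_p)\bigr).
\]
By \eqref{eq:pairs}, the first sum equals $s(d-s)-\sum_p\alpha_p(m_p-\alpha_p)$. Moreover, for all $m,j,f$ we have
\[
2(j+f)(m-j-f)+2f(1-f)+(1-2f)(m-2j-2f)=2j(m-1-j)+m .
\]
Thus a non-resonant point contributes $2w_p+m_p-1$ in all, where the term $-1$ comes from $-N$. A resonant point contributes $2j_p(m_p-j_p)-1=2w_p+1$. We obtain
\begin{equation}\label{eq:sigmachi}
\sigma_\chi=1-2s(d-s)+\sum_p(2w_p+e_p).
\end{equation}
Substituting \eqref{eq:echi} and \eqref{eq:sigmachi} into \eqref{eq:basic} gives $\sum_pw_p\le s(d-s)-d+1+b_1^\chi$, as required.
\end{proof}

\subsection{The code of a weighting}

For $x=(x_1,\dots,x_d)\in\FF_\ell^d$ put $x_p:=\sum_{i\in p}x_i$. Define the linear code
\[
V:=\Bigl\{x\in\FF_\ell^d\ \Bigm|\ \sum_i x_i=0,\ \text{ and } a_ix_p=a_px_i \text{ whenever } i\in p\Bigr\}.
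\]
At a resonant point $p$, the condition says that $x_p=0$. At a non-resonant point $p$, it says that $x_i/a_i$ is the same for all $i\in p$. In particular $(a_1,\dots,a_d)\in V$.

The next lemma is a version of the modular bound of Cohen--Orlik \cite{CO} and Papadima--Suciu \cite{PS}. We give a direct proof, which uses only the fundamental group.

\begin{lem}\label{lem:code}
We have $b_1^\chi\le\dim V-1$.
\end{lem}

\begin{proof}
Let $\Gamma:=\pi_1(U)$, which is finitely generated, and view $\chi$ as a character of $\Gamma$. The set $\pi^{-1}(D)$ has real codimension two, so $H^1(X,\CC)$ injects into $H^1(\pi^{-1}(U),\CC)$. Hence
\[
b_1^\chi\le h:=\dim H^1(\Gamma,\CC_\chi).
\]
(Replacing $\chi$ by $\bar\chi$ does not change these dimensions.)

Let $R$ be the localisation of $\ZZ[\zeta]$ at the prime $\lambda=\zeta-1$. It is a discrete valuation ring with residue field $\FF_\ell$. Let $M$ be the $R$-module of maps $c\colon\Gamma\to R$ satisfying
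\[
c(\gamma\gamma')=c(\gamma)+\chi(\gamma)c(\gamma').
\]
Since $\chi$ is nontrivial, the coboundaries have rank one, and $M$ is free of rank $h+1$. Reduction modulo $\lambda$ gives a linear map
\[
M/\lambda M\longrightarrow\Hom(\Gamma,\FF_\ell)=\Bigl\{x\in\FF_\ell^d\Bigm|\sum_ix_i=0\Bigr\}.
\]
This map is injective: if all values of $c$ are divisible by $\lambda$, then $c/\lambda\in M$.

Let $i\in p$. The torus around the crossing $\tilde L_i\cap E_p$ gives commuting elements $\gamma,\gamma'\in\Gamma$ with homology classes $g_i,g_p$. For $c\in M$, the equality $c(\gamma\gamma')=c(\gamma'\gamma)$ reads
\[
(\zeta^{a_i}-1)\,c(\gamma')=(\zeta^{a_p}-1)\,c(\gamma).
\]
Divide by $\lambda$ and reduce modulo $\lambda$. The reduction $x$ of $c$ then satisfies $a_ix_p=a_px_i$. So $M/\lambda M$ embeds in $V$, and $h+1\le\dim V$.
\end{proof}

For a point $p$, define
\[
c_p:=\begin{cases}
1-\sum_{i\in p}v_i&\text{if $p$ is resonant},\\[2pt]
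\sum_{i\in p}(\alpha_i-f_p)^2+(m_p-1)f_p(1-f_p)&\text{otherwise}.
\end{cases}
\]

\begin{prop}\label{prop:key}
For every weighting of a topological line arrangement which is not a pencil,
\begin{equation}\label{eq:keyw}
\sum_pw_p\le(s-1)(d-s-1)+\dim V-1 .
\end{equation}
Equivalently,
\begin{equation}\label{eq:keyc}
\sum_pc_p\ge d-\sum_iv_i-\dim V .
\end{equation}
\end{prop}

\begin{proof}
Lemmas~\ref{lem:sign} and~\ref{lem:code} give \eqref{eq:keyw}. Substituting $j_p=\alpha_p-f_p$ in the definition of $w_p$, we find in both cases
\[
c_p=\alpha_p(m_p-\alpha_p)-\sum_{i\in p}v_i-w_p .
\]
By \eqref{eq:pairs}, $\sum_pc_p=s(d-s)-\sum_iv_i-\sum_pw_p$. This turns \eqref{eq:keyw} into \eqref{eq:keyc}.
\end{proof}

\begin{rem}
Equality holds for the Hesse arrangement with all weights $1/2$, and for the dual Hesse arrangement with all weights $1/3$. In both cases $\dim V=3$. For complex lines, Lemma~\ref{lem:sign} says that a Hodge number of $X$ is nonnegative; compare Varchenko's spectral bound \cite{Var} and the formulas of Budur and Saito \cite{BS}. Borodzik and N\'emethi \cite{BN} derived spectral bounds for complex plane curves from signatures.
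\end{rem}

\subsection{The choice of weights and the conclusion}

Now let $\mA$ be as in Theorem~\ref{thm:main}. If $d=3$, then $\mA$ is a triangle and the theorem is clear. So assume $d\ge4$. Let $\ell$ be a prime factor of $q$, and put
\[
\alpha:=\frac{\lfloor\ell/2\rfloor}{\ell},\qquad v:=\alpha(1-\alpha),\qquad T:=\sum_p(1-vm_p).
\]
Then $1/3\le\alpha\le1/2$ and $v\ge2/9$. If all lines through a point $p$ have weight $\alpha$, then $p$ is resonant and $c_p=1-vm_p$.

\begin{lem}\label{lem:div}
If $\ell\mid d$, then for every line $L$,
\[
\sum_{p\notin L}(1-vm_p)\ge v(r_L-1).
\]
\end{lem}

\begin{proof}
Give all lines the weight $\alpha$. Every point is resonant. The $r_L$ equations $x_p=0$, for $p\in L$, are linearly independent, since each one involves a line which occurs in none of the others. So $\dim V\le d-r_L$, and \eqref{eq:keyc} gives $T\ge r_L-vd$. On the other hand, by \eqref{eq:line},
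\[
\sum_{p\in L}(1-vm_p)=r_L-v(d-1+r_L).
\]
The lemma follows by subtraction.
\end{proof}

\begin{lem}\label{lem:nondiv}
If $\ell\nmid d$, then $T\ge d/9$.
\end{lem}

\begin{proof}
Choose three non-concurrent lines, and let $L$ be a fourth line. Then $\mA\setminus\{L\}$ is not a pencil. Write $r=r_L$.

Suppose first that $d\equiv1\pmod\ell$. We apply \eqref{eq:keyc} to $\mA\setminus\{L\}$, with all weights equal to $\alpha$. The multiplicities $m_p$ still refer to $\mA$. A point $p\in L$ with $m_p\ge3$ becomes a non-resonant point of multiplicity $m_p-1$, with $f_p=1-\alpha$. Thus
\[
c_p=(m_p-1)(1-2\alpha)^2+(m_p-2)v=(m_p-1)(1-3v)-v .
\]
A point $p\in L$ with $m_p=2$ disappears. In that case $\ell=2$ and $v=1/4$, so the last expression is $0$, and we may use it for all $p\in L$. It exceeds $1-vm_p$ by $(m_p-1)(1-2v)-1$.

Each word of $V$ is constant on the remaining lines through any given point of $L$. So $\dim V\le r$. Now \eqref{eq:keyc} and \eqref{eq:line} give
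\[
T+(1-2v)(d-1)-r\ge(1-v)(d-1)-r .
\]
Hence $T\ge v(d-1)\ge d/9$.

Suppose now that $d\not\equiv0,1\pmod\ell$. Let $\beta$ be the fractional part of $-(d-1)\alpha$, so that $\beta\ne0,\alpha$. Give $L$ the weight $\beta$, and the other lines the weight $\alpha$. Each $p\in L$ is non-resonant, and $f:=f_p$ is the fractional part of $\beta-\alpha$. Since every other line meets $L$, it follows that $\dim V=1$.

We have $\beta-f\in\{\alpha,\alpha-1\}$, so $(\beta-f)^2\le(1-\alpha)^2$. Also
\[
(\alpha-f)^2+f(1-f)=\alpha^2+f(1-2\alpha)\le(1-\alpha)^2 .
\]
Therefore, for $p\in L$, we have $c_p\le m_p(1-\alpha)^2$ and
\[
c_p-(1-vm_p)\le(m_p-1)(1-\alpha)-\alpha .
\]
As $\beta(1-\beta)\le1/4$, the relations \eqref{eq:keyc} and \eqref{eq:line} give
\[
T+(1-\alpha)(d-1)-\alpha r\ge(1-v)(d-1)-\tfrac14 .
\]
Hence $T\ge\alpha^2(d-1)+\alpha r-\frac14$. This is at least $d/9$, because $\alpha\ge1/3$ and $r\ge2$.
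\end{proof}

In either case there is a point $p_0$ with $m_{p_0}<1/v$. We have $1/v=4$ if $\ell=2$, and $1/v\le9/2$ for every $\ell$. Since $\ell\mid m_{p_0}$, we conclude that
\[
m_{p_0}=\ell\in\{2,3\}.
\]
As $q\mid m_{p_0}$, this shows that $q=\ell$.

It remains to prove the inequality. Put
\[
S:=\sum_{m_p\ge5}(m_p-4),\qquad S_L:=\sum_{p\in L,\ m_p\ge5}(m_p-4).
\]
We have $(\ell,v)=(2,1/4)$ or $(3,2/9)$. In both cases
\begin{equation}\label{eq:numbers}
2\ell(1-v\ell)=2,\qquad 2\ell v\ge1,\qquad 2\ell(1-vm)\le-(m-4)\ \text{ for } m\ge2\ell .
\end{equation}
If $\ell\nmid d$, then Lemma~\ref{lem:nondiv} and \eqref{eq:numbers} give $2t_\ell-S\ge2\ell T\ge4d/9$. So $6t_\ell\ge d+S$.

Assume that $\ell\mid d$. Two lines through $p_0$ have no other common point. So one of them, say $L$, satisfies $S_L\le S/2$. At most $t_\ell-1$ points of multiplicity $\ell$ lie off $L$. By Lemma~\ref{lem:div} and \eqref{eq:numbers},
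\[
2(t_\ell-1)-(S-S_L)\ge r_L-1 .
\]
By \eqref{eq:line}, $3r_L+S_L\ge d-1$. Combining these inequalities, we obtain
\[
6t_\ell\ge3(S-S_L)+3r_L+3\ge3S-4S_L+d+2\ge S+d .
\]
Theorem~\ref{thm:main} is proved. \qed

\section{Proof of Theorem~\ref{thm:config}}

Let $\mA$ be a topological realisation of an $(n_k)$-configuration. It is not a pencil, since it has more than one point.

(a) We may assume that $n<k^2$. Counting the lines through the marked points of one line gives $n\ge k(k-1)+1$. Hence $1/k<k/n<2/k$, and
\[
\Omega:=\Bigl\{(\alpha_1,\dots,\alpha_n)\in\RR^n\Bigm|\ \sum_i\alpha_i=k,\ \ \frac1k<\alpha_i<\frac2k\ \text{ for all } i\Bigr\}
\]
is a nonempty open subset of the hyperplane $\sum_i\alpha_i=k$. For each point $p$, the function $\sum_{i\in p}\alpha_i$ is non-constant on this hyperplane. So there is a nonempty open subset of $\Omega$ on which none of these functions takes an integer value. For a sufficiently large prime $\ell$, this subset meets $(\frac1\ell\ZZ)^n$.

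We thus obtain a weighting of level $\ell$ with $s=k$ and with no resonant points. For it we have $\dim V=1$. Each marked point has $j_p=1$ and $w_p=k-2$, and every other point has $w_p\ge0$. By \eqref{eq:keyw},
\[
n(k-2)\le(k-1)(n-k-1).
\]
This is the inequality $n\ge k^2-1$.

(b) By (a), we only have to exclude $(n,k)=(15,4)$. In this case each line meets $12$ of the other $14$ lines at marked points. So the unmarked points have multiplicity at most $3$. In the chart at a triple point, a small compactly supported displacement of one line replaces that point by three double points. We may therefore assume that the points on each line are four quadruple points and two double points.

Remove one line. The remaining arrangement $\mA'$ has $14$ lines, with $11$ quadruple points and $4$ triple points; its other points are double. Twelve of its lines contain exactly one triple point, together with five points of even multiplicity. The other two lines contain no triple point, and four quadruple points each.

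Give all lines of $\mA'$ the weight $1/2$, so that $\ell=2$ and $s=7$. Then $w_p=0,1,3$ for $m_p=2,3,4$, respectively. Inequality \eqref{eq:keyw} becomes
\[
37\le36+\dim V-1 ,
\]
so $\dim V\ge2$.

We identify a word of $V$ with its support. It contains an even number of the lines through each point of even multiplicity. It contains all or none of the lines through each triple point. The set of all $14$ lines is a word, so $V$ is closed under complements. Since $\dim V\ge2$, there is a nonempty word $W$ with at most $7$ lines.

Let $L\in W$. Through each point of even multiplicity on $L$ there passes another line of $W$, and different points give different lines. If $L$ contains a triple point, it follows that $|W|\ge3+5=8$, which is impossible. So no line of $W$ contains a triple point, and $|W|\le2$. But the four quadruple points on $L$ force $|W|\ge5$. This contradiction proves (b). \qed

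\section{Proof of Theorem~\ref{thm:steiner}}

If such an arrangement exists, then Theorem~\ref{thm:main} with $q=m$ gives $m\le3$. Conversely, three general complex lines have only double points, and the nine lines
\[
(x^3-y^3)(y^3-z^3)(z^3-x^3)=0
\]
have only triple points. \qed

\end{document}
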